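\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[A short proof of sharp convergence of Wasserstein gradient flows]{A Short Proof of Sharp Convergence for Wasserstein Gradient Flows of Spectrally Nonnegative Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Rigollet proved that the Wasserstein gradient flow of a spectrally nonnegative interaction energy on a closed manifold has energy gap $o(t^{-1})$ for every initial density in $L^p$, $p>1$. They also proved that the exponent is sharp, by constructing solutions on the torus whose gap is comparable to $t^{-1-\delta}$. We give short proofs of both statements, under weaker hypotheses.

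The convergence theorem is deduced from the fact that the Jacobian of the flow has integral one. This dual form of the original entropy argument never uses the evolving density, and it gives convergence of the energy for every absolutely continuous initial measure. The sharpness theorem is deduced from one weighted energy estimate for a finite system of ordinary differential equations. It needs no Littlewood--Paley theory, no paraproducts, and no well-posedness or regularity theory for the flow.
\end{abstract}

\maketitle

\section{Introduction}

One way to spread mass evenly over a space is to let it descend a repulsive energy. Let $M$ be a closed connected Riemannian manifold, let $\de x$ be its volume measure normalized to have mass one, and let $\cP(M)$ be the set of probability measures on $M$. A symmetric kernel $K$ defines a potential and an energy,
\[
 \cK[\mu](x)\coloneqq\int_M K(x,y)\,\de\mu(y),
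 \qquad
 \sE[\mu]\coloneqq\frac12\int_M\cK[\mu]\,\de\mu .
\]
We write $\sE_{\min}$ for the minimum of $\sE$ on $\cP(M)$, and we identify a density $u$ with the measure $u\,\de x$. The Wasserstein gradient flow of $\sE$ is
\begin{equation}\label{e:flow}
 \partial_t\mu_t=\dive\bigl(\mu_t\nabla\cK[\mu_t]\bigr).
\end{equation}
By a solution we mean a weakly continuous curve $(\mu_t)_{t\ge0}$ in $\cP(M)$ that satisfies \eqref{e:flow} in the sense of distributions.

The general theory of gradient flows \cite{AGS} does not say whether $\sE[\mu_t]$ tends to $\sE_{\min}$, because $\sE$ is usually not geodesically convex. Lin and Rigollet \cite{LR} answered this question, and found the optimal exponent of decay, for the following class of kernels.

\begin{assumption}\label{a:kernel}
The kernel $K\in C^2(M\times M)$ has an expansion
\[
 K(x,y)=\sum_{n\ge0}a_n\phi_n(x)\phi_n(y),\qquad a_n\ge0\ \text{ for }n\ge1,
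\]
where $\phi_0=1,\phi_1,\phi_2,\dots$ is a real orthonormal basis of $L^2(M)$ with $-\Delta\phi_n=\lambda_n\phi_n$ and $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$.
\end{assumption}

Examples include the exponential kernels of transformer models and regularized Riesz kernels on spheres; see \cite[Section~1.2]{LR}.

\subsection{Main results}

The sharp convergence result of \cite{LR} has two halves, and we reprove both.
\begin{enumerate}
\item Theorem~\ref{t:conv} contains the global convergence theorem \cite[Theorem~1.2]{LR}. It extends the rate from $L^p$ data to data of finite entropy, and the convergence to all densities.
\item Theorem~\ref{t:sharp} contains the nonlinear sharpness theorem \cite[Theorem~1.6]{LR}, whose proof is the longest part of that paper. It extends the range of regularity from $\sigma>d/2$ to $\sigma>1/2$.
\end{enumerate}
The results of \cite{LR} on the linearized flow, and its comparison with the nonlinear flow, are not needed for these theorems and are not reproved here.

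\subsubsection{Global convergence and conservation of volume}

\begin{theorem}\label{t:conv}
Let $K$ satisfy Assumption~\ref{a:kernel}, let $\mu_t$ solve \eqref{e:flow} with $\mu_0=u_0\,\de x$, and set $G(t)\coloneqq\sE[\mu_t]-\sE_{\min}$. Then $G(t)\to0$ as $t\to\infty$, and all weak limit points of $\mu_t$ minimize $\sE$. If $\de x$ is the only minimizer, then $W_2(\mu_t,\de x)\to0$.

If moreover $u_0\log^+u_0\in L^1(M)$, in particular if $u_0\in L^p(M)$ for some $p>1$, then
\[
 \int_0^\infty G(t)\,\de t<\infty
 \qquad\text{and}\qquad
 G(t)=o(t^{-1}).
\]
\end{theorem}

On average over the particles, the flow expands volume at an exponential rate of at least $2\lambda_1G(t)$. Since the total volume of $M$ is fixed, $G$ cannot remain large. The next inequality makes this precise.

\begin{proposition}\label{p:volume}
In the setting of Theorem~\ref{t:conv}, let $\Lambda\coloneqq\|\Delta_xK\|_\infty$. For every initial density $u_0$, the function $G$ is nonincreasing, and for all $T\ge0$,
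\begin{equation}\label{e:volume}
 2\lambda_1\int_0^TG(t)\,\de t\le1+\int_Mu_0\min\{\log^+u_0,\Lambda T\}\,\de x .
\end{equation}
\end{proposition}

The underlying mechanism is due to Lin and Rigollet. They express it as dissipation of entropy, and credit \cite{ZKPR} as their inspiration. Teolis and de Hoop \cite[Proposition~4.2]{TdH} use entropy and a spectral gap in a similar way for a Stein variational flow. Liouville's formula and the spectral inequality \eqref{e:spectral} both appear in \cite{LR}. What we remove is the analysis of the density $u_t$: the propagation of its $L^p$ norm and the finiteness and differentiability of its entropy. This is also why densities of infinite entropy are now covered.

\subsubsection{Sharpness and a weighted energy estimate}

Let $M=\TT^d=(\mathbb R/2\pi\mathbb Z)^d$, and let $\cK$ act as $(-\Delta)^{-s}$ on mean-zero functions and vanish on constants. Then
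\[
 \sE[u]=\frac12\sum_{\xi\ne0}|\xi|^{-2s}|\widehat u(\xi)|^2,\qquad \sE_{\min}=0 .
\]
For $\sigma>0$, the Besov space $B^\sigma=B^\sigma_{2,\infty}(\TT^d)$ consists of the $h\in L^2$ such that $\sum_{|\xi|\ge N}|\widehat h(\xi)|^2=O(N^{-2\sigma})$. This agrees with the dyadic definition in \cite{LR}, by Parseval's identity and summation of a geometric series.

\begin{theorem}\label{t:sharp}
Let $d\ge1$, $s>1$, $\sigma>1/2$, and $\beta=\frac{s+\sigma}{s-1}$. There are $\varepsilon>0$ and $C>1$, depending only on $s$ and $\sigma$, and a solution of \eqref{e:flow} on $\TT^d$ starting from
\[
 u_0(x)=1+2\varepsilon\sum_{k\ge1}k^{-\sigma-1/2}\cos(kx_1),
\]
such that, for all $t\ge0$, we have $u_t\in B^\sigma\cap\cP(\TT^d)$ and
\[
 C^{-1}(1+t)^{-\beta}\le\sE[u_t]-\sE_{\min}\le C(1+t)^{-\beta}.
\]
\end{theorem}

To obtain $\beta=1+\delta$ for a given $\delta>0$, take $\sigma=\delta(s-1)-1$ with $s$ large. Assumption~\ref{a:kernel} holds once $s>d/2+1$, so the exponent in Theorem~\ref{t:conv} cannot be improved.

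As in \cite{LR}, the reason for the lower bound is that frequencies of size $N$ survive until times of order $N^{2(s-1)}$. There this is proved for each Littlewood--Paley block, using Bony's decomposition, commutator and transport estimates in Chemin--Lerner norms, and the existence and regularity theory of \cite{CCCF}. We follow instead the total $L^2$ mass above frequency $N$, with a polynomial cutoff below $N$. Because this weight is monotone, the nonlinear term can be estimated by one symmetrization and the Cauchy--Schwarz inequality (Lemma~\ref{l:weighted}). The resulting inequality \eqref{e:two-sided} has two sides. One gives global existence and the Besov bound, and the other gives the lower bound on the energy.

The remaining ingredients have well-known precedents. The upper bound on the energy is the \L ojasiewicz-type interpolation argument of Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF}, which is also used in \cite{LR}. Confining Galerkin approximations to a fixed region is the method of Mattingly and Sinai \cite{MS}. Symmetrizing an energy with a truncated power weight is familiar from the $I$-method \cite{CKSTT}. Finally, our condition \eqref{e:datum} on the initial datum is a high-frequency analogue of Brandolese's criterion for two-sided decay in parabolic systems \cite{Br}.

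\section{Conservation of volume: proof of Theorem~\ref{t:conv} and Proposition~\ref{p:volume}}

The theorem is a direct consequence of the proposition, so we begin with that implication.

\begin{proof}[Proof of Theorem~\ref{t:conv}]
By dominated convergence, the right side of \eqref{e:volume} is $o(T)$. The left side is at least $2\lambda_1TG(T)$, so $G(T)\to0$. If $u_0\log^+u_0\in L^1$, the right side is bounded. In that case $G$ is integrable and $tG(t)\le2\int_{t/2}^tG\to0$.

Since $\sE$ is weakly continuous, all limit points of $\mu_t$ are minimizers. The space $\cP(M)$ is weakly compact and is metrized by $W_2$ \cite[Theorem~6.9]{V}. Hence $\mu_t$ converges in $W_2$ to the minimizer when there is only one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:volume}]
Every $\mu\in\cP(M)$ satisfies
\begin{equation}\label{e:spectral}
 0\le\lambda_1\bigl(2\sE[\mu]-a_0\bigr)\le-\int_M\Delta\cK[\mu]\,\de\mu .
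\end{equation}
Indeed, for an $L^2$ density $\sum b_n\phi_n$ this reads $0\le\lambda_1\sum_{n\ge1}a_nb_n^2\le\sum_{n\ge1}\lambda_na_nb_n^2$. Such densities are weakly dense in $\cP(M)$, and the kernels $K$ and $\Delta_xK$ are continuous, so the general case follows. In particular $\sE_{\min}=\sE[\de x]=a_0/2$.

The field $X_t=-\nabla\cK[\mu_t]$ and its first spatial derivatives are continuous in $(t,x)$. By the method of characteristics \cite[Chapter~1]{V}, it generates $C^1$ diffeomorphisms $\Phi_t$ of $M$ with $\mu_t=(\Phi_t)_\#\mu_0$. Differentiating $\frac12\iint K(\Phi_tx,\Phi_ty)\,\de\mu_0\,\de\mu_0$ gives $G'(t)=-\int|X_t|^2\,\de\mu_t\le0$.

Let $J_T$ be the Jacobian of $\Phi_T$. Liouville's formula gives $\log J_T=\int_0^T(\dive X_t)\circ\Phi_t\,\de t\le\Lambda T$. Integrating against $\mu_0$ and using \eqref{e:spectral}, we get
\begin{equation}\label{e:expansion}
 \int_Mu_0\log J_T\,\de x=-\int_0^T\!\!\int_M\Delta\cK[\mu_t]\,\de\mu_t\,\de t\ge2\lambda_1\int_0^TG(t)\,\de t .
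\end{equation}
On the other hand, $u_0\log(J_T/u_0)\le J_T$ wherever $u_0>0$. Hence, pointwise,
\[
 u_0\log J_T\le J_T+u_0\min\{\log^+u_0,\Lambda T\}.
\]
Since $\int_MJ_T\,\de x=1$, this proves \eqref{e:volume}.
\end{proof}

\begin{remark}
The entropy inequality \cite[Theorem~1.3]{LR} can be read off from the same computation. With $\Ent(u)=\int u\log u\,\de x$, a change of variables gives $\Ent(u_t)=\Ent(u_0)-\int u_0\log J_t\,\de x$. If $\Ent(u_0)<\infty$, the equality in \eqref{e:expansion} and \eqref{e:spectral} then yield $\frac{\de}{\de t}\Ent(u_t)\le-2\lambda_1G(t)$.
\end{remark}

\section{Solutions with two-sided decay: proof of Theorem~\ref{t:sharp}}

We write the flow in Fourier coefficients, prove uniform bounds for its finite truncations, and pass to the limit. In this section $C$ and the constants implicit in $\lesssim$ depend only on $s$ and $\sigma$. We set
\[
 r\coloneqq2s-2>0,\qquad\text{so that}\qquad r\beta=2s+2\sigma .
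\]

\subsection{Preliminaries for Theorem~\ref{t:sharp} and Proposition~\ref{p:uniform}}

The indices $k,l,m$ range over the nonzero integers. We look for a solution of the form
\[
 u_t=1+\varepsilon f_t,\qquad f_t(x)=\sum_kc_k(t)e^{ikx_1},\qquad c_{-k}=c_k\in\mathbb R .
\]
Equation \eqref{e:flow} becomes $\partial_tf=\partial_1\bigl((1+\varepsilon f)\,\partial_1\cK[f]\bigr)$, that is,
\begin{equation}\label{e:ode}
 \dot c_k=-|k|^{-r}c_k-\varepsilon\sum_{l+m=k}km|m|^{-2s}c_lc_m,
 \qquad c_k(0)=c_k^0\coloneqq|k|^{-\sigma-1/2}.
\end{equation}
We use the two norms
\[
 \|c\|_1\coloneqq\sum_k|c_k|,
 \qquad
 [c]\coloneqq\sup_{N>0}N^{\sigma}\Bigl(\sum_{|k|\ge N}c_k^2\Bigr)^{1/2}.
\]
Comparison with an integral gives constants $0<b\le B^2$, depending only on $\sigma$, such that
\begin{equation}\label{e:datum}
 [c^0]\le B,\qquad\sum_{|k|\ge N}(c_k^0)^2\ge4bN^{-2\sigma}\quad\text{for }N\ge1 .
\end{equation}

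The energy is $\sE[u_t]=\varepsilon^2E(t)$, where $E\coloneqq\frac12\sum_k|k|^{-2s}c_k^2$. For $N>0$, define
\[
 q\coloneqq4\sigma+r,\qquad w_k\coloneqq\min\{1,|k|/N\}^{q},
\]
and
\[
 S_N\coloneqq\sum_kw_kc_k^2,\qquad
 R_N\coloneqq\sum_kw_k|k|^{-r}c_k^2,\qquad
 A\coloneqq\sum_k|k|^{-r}|c_k| .
\]
Thus $S_N$ is a smoothed version of the tail $\sum_{|k|\ge N}c_k^2$, which it dominates. The quantity $2R_N$ is its linear dissipation, and $\varepsilon A$ bounds the gradient of the velocity.

The \emph{truncation of order $n\ge1$} is the system \eqref{e:ode} restricted to $|k|,|l|,|m|\le n$, with $c_k=0$ for $|k|>n$. It is a polynomial ODE on a finite-dimensional space of real even sequences. Its solution never vanishes, because $0$ is an equilibrium and the initial value is nonzero.

\begin{proposition}[Uniform bounds and persistence of tails]\label{p:uniform}
There is $\varepsilon>0$, depending only on $s$ and $\sigma$, such that every truncation has a global solution. For all $t\ge0$ and $N>0$, this solution satisfies
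\begin{gather}
 [c(t)]\le2B,\qquad\varepsilon\|c(t)\|_1\le\tfrac12,\qquad E(t)\lesssim(1+t)^{-\beta},\label{e:uniform}\\
 N^{2\sigma}S_N(t)\ge N^{2\sigma}S_N(0)-b-24B^2tN^{-r}.\label{e:persist}
\end{gather}
\end{proposition}

\subsection{Auxiliary lemmas for Proposition~\ref{p:uniform}}

\begin{lemma}[Tail sums]\label{l:tails}
For every sequence $c$ and every $N>0$,
\[
 \sum_{|k|\ge N}|c_k|\lesssim[c]N^{1/2-\sigma},\qquad
 S_N\le2[c]^2N^{-2\sigma},\qquad
 R_N\le2[c]^2N^{-2\sigma-r}.
\]
In particular, $\|c\|_1\lesssim[c]$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the range $2^jN\le|k|<2^{j+1}N$ contributes at most $2[c](2^jN)^{1/2-\sigma}$ to the first sum. These bounds are summable over $j\ge0$ because $\sigma>1/2$. Both $S_N$ and $N^rR_N$ are at most
\[
 \sum_k\min\{1,|k|/N\}^{4\sigma}c_k^2
 =\int_0^14\sigma y^{4\sigma-1}\sum_{|k|\ge yN}c_k^2\,\de y
 \le2[c]^2N^{-2\sigma}.\qedhere
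\]
\end{proof}

\begin{lemma}[Weighted energy estimate]\label{l:weighted}
Along the solution of any truncation, and for every $N>0$,
\[
 |\dot S_N+2R_N|\lesssim\varepsilon\bigl(AS_N+\|c\|_1R_N\bigr).
\]
\end{lemma}

\begin{proof}
Multiply \eqref{e:ode} by $2w_kc_k$ and sum over $k$. Replacing $k$ by $-k$ and then symmetrizing in $k$ and $l$, we obtain
\[
 \dot S_N+2R_N=\varepsilon\sum_{k+l+m=0}(kw_k+lw_l)\,m|m|^{-2s}c_kc_lc_m .
\]
The odd Lipschitz function $x\mapsto x\min\{1,|x|/N\}^q$ has derivative between $0$ and $(q+1)\min\{1,|x|/N\}^q$. Comparing its values at $k$ and $-l$, which are at distance $|m|$, gives
\[
 |kw_k+lw_l|\le(q+1)|m|(w_k+w_l).
\]
Using the symmetry in $k$ and $l$ once more, we conclude that
\begin{equation}\label{e:cubic}
 |\dot S_N+2R_N|\le2(q+1)\varepsilon\sum_{k+l+m=0}w_k|m|^{-r}|c_kc_lc_m| .
\end{equation}
In each term, either $|k|\le2|l|$ or $|k|\le2|m|$. In the first case $w_k\le2^qw_l$. In the second case $w_k\le2^qw_m$ and $|m|^{-r}\le2^r|k|^{-r}$. Therefore
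\[
 w_k|m|^{-r}\lesssim|m|^{-r}\sqrt{w_k}\sqrt{w_l}+\sqrt{w_k|k|^{-r}}\sqrt{w_m|m|^{-r}} .
\]
Insert this into the sum in \eqref{e:cubic}. By Cauchy--Schwarz with $m$ fixed, the first term contributes at most $AS_N$. By Cauchy--Schwarz with $l$ fixed, the second contributes at most $\|c\|_1R_N$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:uniform}}

\begin{proof}
Let $[0,T)$ be the largest such interval on which the solution exists and $[c(t)]\le2B$. By \eqref{e:datum}, $T>0$. On this interval $\|c\|_1\lesssim1$, so $\varepsilon\|c\|_1\le1/2$ if $\varepsilon$ is small.

We first show that $E$ decays and that $A$ is integrable. Since $\cK[f]$ has only frequencies of size at most $n$, the truncation retains the energy identity:
\begin{equation}\label{e:dissipation}
 \dot E=-\int(1+\varepsilon f)\,|\partial_1\cK[f]|^2\,\de x\le-\frac D2,
 \qquad D\coloneqq\sum_k|k|^{-2r-2}c_k^2>0 .
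\end{equation}
Define $L=L(t)>0$ by $D=L^{-r\beta-r}=L^{-2(\sigma+r+1)}$, and split the sums defining $E$ and $A$ at $|k|=L$. We bound the low frequencies by $D$, using Cauchy--Schwarz and $\sum_{|k|<L}k^2\le2L^3$ in the case of $A$. We bound the high frequencies by $[c]\le2B$ and Lemma~\ref{l:tails}. This gives
\[
 E\lesssim L^rD+L^{-2s-2\sigma}=2L^{-r\beta},
 \qquad
 A\lesssim L^{3/2}D^{1/2}+L^{1/2-\sigma-r}=2L^{1/2-\sigma-r}.
\]
Put $\theta\coloneqq(\sigma-\frac12)/(r\beta)\in(0,1)$, so that $L^{1/2-\sigma-r}=DL^{r\beta(1-\theta)}$. Eliminating $L$, we find
\[
 E^{1+1/\beta}\lesssim D,\qquad A\lesssim DE^{\theta-1}.
\]
By \eqref{e:dissipation}, these inequalities imply $\frac{\de}{\de t}E^{-1/\beta}\gtrsim1$ and $A\lesssim-\frac{\de}{\de t}E^\theta$. Since $E(0)\le B^2$, it follows that
\begin{equation}\label{e:decay}
 E(t)\lesssim(1+t)^{-\beta}\quad\text{for }t<T,\qquad\int_0^TA\,\de t\lesssim1 .
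\end{equation}

We now turn to $S_N$. For small $\varepsilon$, Lemma~\ref{l:weighted} gives $|\dot S_N+2R_N|\le C\varepsilon AS_N+R_N$, and so
\[
 -C\varepsilon AS_N-3R_N\le\dot S_N\le C\varepsilon AS_N .
\]
By Lemma~\ref{l:tails}, $S_N\le8B^2N^{-2\sigma}$ and $R_N\le8B^2N^{-2\sigma-r}$. In view of \eqref{e:decay}, we can fix $\varepsilon$, depending only on $s$ and $\sigma$, so small that $8B^2C\varepsilon\int_0^TA\,\de t\le b$. Integrating in time then gives
\begin{equation}\label{e:two-sided}
 -b-24B^2tN^{-r}\le N^{2\sigma}\bigl(S_N(t)-S_N(0)\bigr)\le b
 \qquad\text{for }t<T,\ N>0 .
\end{equation}
The right inequality and Lemma~\ref{l:tails} at time $0$ show that
\[
 [c(t)]^2\le\sup_{N>0}N^{2\sigma}S_N(t)\le2B^2+b\le3B^2 .
\]
Thus the solution stays in a compact subset of the finite-dimensional open ball $\{[c]<2B\}$, and hence $T=\infty$. This proves \eqref{e:uniform}, and \eqref{e:persist} is the left inequality in \eqref{e:two-sided}.
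\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

\begin{proof}
Take $\varepsilon$ from Proposition~\ref{p:uniform}. The truncated solutions satisfy $|\dot c_k|\le\|c\|_1+\varepsilon|k|\|c\|_1^2\lesssim|k|$, and their $\ell^1$ tails are uniformly small by Lemma~\ref{l:tails}. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges in $\ell^1$ as $n\to\infty$, locally uniformly in $t$. For each $k$, the right side of \eqref{e:ode} is continuous on $\ell^1$. So are $E$, $S_N$ and each tail $\sum_{|k|\ge N}c_k^2$. The limit $c$ therefore solves the full system \eqref{e:ode} and satisfies \eqref{e:uniform} and \eqref{e:persist}.

It follows that $u_t=1+\varepsilon f_t\ge1/2$ is a probability density, continuous in $(t,x)$ and bounded in $B^\sigma$ uniformly in $t$. It solves \eqref{e:flow}, since by \eqref{e:ode} the two sides have the same Fourier coefficients. The upper bound on $\sE[u_t]=\varepsilon^2E(t)$ is part of \eqref{e:uniform}.

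For the lower bound, fix $t\ge0$ and take $N=(1+24B^2t/b)^{1/r}\ge1$. By \eqref{e:datum} and \eqref{e:persist}, $N^{2\sigma}S_N(t)\ge4b-b-b=2b$. Define $\kappa>0$ by $4B^2\kappa^{-2\sigma}=b$. Splitting at $|k|=\kappa N$ and using $[c(t)]\le2B$, we obtain
\[
 2bN^{-2\sigma}\le S_N(t)\le\sum_kc_k(t)^2\le2(\kappa N)^{2s}E(t)+bN^{-2\sigma}.
\]
Hence $E(t)\gtrsim N^{-2s-2\sigma}=N^{-r\beta}\gtrsim(1+t)^{-\beta}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, second edition, 2008.

\bibitem{Br}
L.~Brandolese.
Characterization of solutions to dissipative systems with sharp algebraic decay.
\emph{SIAM J. Math. Anal.}, 48, 2016. arXiv:1509.05928.

\bibitem{CCCF}
L.~Chizat, M.~Colombo, R.~Colombo, and X.~Fern\'andez-Real.
Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies.
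arXiv:2603.01977, 2026.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao.
Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$.
\emph{J. Amer. Math. Soc.}, 16:705--749, 2003.

\bibitem{LR}
Z.~Lin and P.~Rigollet.
Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies.
arXiv:2609.27008, 2026.

\bibitem{MS}
J.~C. Mattingly and Ya.~G. Sinai.
An elementary proof of the existence and uniqueness theorem for the Navier--Stokes equations.
\emph{Commun. Contemp. Math.}, 1, 1999. arXiv:math/9903042.

\bibitem{TdH}
T.~Teolis and M.~V. de~Hoop.
Target-adapted Green--Bessel SVGD: uniform-in-time propagation of chaos and last-iterate consistency.
arXiv:2609.08122, 2026.

\bibitem{V}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem{ZKPR}
A.~Zimin, A.~Kutakh, Y.~Polyanskiy, and P.~Rigollet.
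Learning Gaussian mixture models via transformer measure flows.
ICML Workshop on Methods and Opportunities at Small Scale, 2025.

\end{thebibliography}

\end{document}
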